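\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfx}{\mathbf x}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}

\title{\textbf{Logarithmic Connection Tensors and the Optimal Base\\ for Counting Graph Homomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed graph $H$, with nonnegative weights allowed, we determine the optimal base $c(H)$ for counting homomorphisms to $H$ from graphs of treewidth $k$. The count can be computed in time $c(H)^k n^{O(1)}$. Any smaller base would give a $(2-\delta)^k n^{O(1)}$ algorithm for \#3SAT on formulas of pathwidth $k$. The number $c(H)$ is the size of the largest factor in a best possible splitting of $H$ into independent factors. A classification of this kind was known for counting \emph{list} homomorphisms. For deciding whether a homomorphism exists, the known classification relies on two conjectures about projective graphs; ours needs no combinatorial conjecture. For every unweighted $H$ we also determine the optimal base for cutwidth, where the rank of a factor takes the place of its size. The proof uses joint cumulants, a logarithmic analogue of the connection tensors of Cai and Govorov. We use the cumulants of all orders to recover the factors of $H$ from its gadgets.
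\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map of vertices that carries edges to edges. By varying $H$ one obtains proper colorings, independent sets and many other structures on $G$. If the vertices of $H$ have weights $\alpha(x)$ and its edges have weights $\beta(x,y)$, the weighted number of homomorphisms is the \emph{partition function}
\begin{equation}\label{eqn:Z}
Z_H(G)=\sum_{\phi\colon V(G)\to V(H)}\ \prod_{v\in V(G)}\alpha(\phi(v))\prod_{uv\in E(G)}\beta(\phi(u),\phi(v)).
\end{equation}
The Ising, Potts and hardcore models of statistical physics all have this form.

It is well understood which of these functions are computable in polynomial time. Dyer and Greenhill~\cite{DG} proved a dichotomy for unweighted $H$, Bulatov and Grohe~\cite{BG} for nonnegative weights, and Cai, Chen and Lu~\cite{CCL} for complex weights. On an $n$-vertex graph with a tree decomposition of width $k$, however, even the \#P-hard cases can be solved in time $|V(H)|^k n^{O(1)}$ by dynamic programming. This calls for a finer classification: for each $H$, what is the smallest possible base of the exponential?

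Lokshtanov, Marx and Saurabh~\cite{LMS} began the study of such questions. They showed that the base for $q$-coloring is $q$, under the Strong Exponential Time Hypothesis (SETH). Complete answers were later found for \emph{list} homomorphisms, where the input may restrict the image of each vertex. This was done for the decision problem in~\cite{EMR,OPR}, and for the counting problem by Focke, Marx and Rz\k{a}\.zewski~\cite{FMR}.

Without lists a new phenomenon appears. For the direct product we have $Z_{H_1\times H_2}=Z_{H_1}Z_{H_2}$, so the target $K_3\times K_3$ has base $3$, although its list version has base $9$. A lower bound must therefore show that every target that does \emph{not} factor admits sufficiently rich gadgets. For the decision problem, Okrasa and Rz\k{a}\.zewski~\cite{OR} obtained a classification assuming two conjectures on projective graphs. For the counting problem (\ref{eqn:Z}), the classification has to our knowledge remained open.

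Is factoring the only way to do better than dynamic programming on the distinct neighborhoods of $H$?

We show that it is. We define \emph{factorizations} of a weighted graph, and let $c(H)$ be the least possible size of a largest factor. Then $Z_H$ can be computed with base $c(H)$. A smaller base would improve on dynamic programming for \#3SAT parameterized by pathwidth, and in particular would refute SETH. For a connected nonbipartite graph in which no two vertices have the same neighborhood, $c(H)$ is the order of the largest prime factor of $H$. In general the vertex weights must factor as well. For example, duplicating a single vertex of $K_3\times K_3$ raises the base from $3$ to $9$. For unweighted $H$ we also find the optimal base $\rho(H)$ for cutwidth.

Our proof has a parallel in the work of Cai and Govorov~\cite{CG}, which extends the theory of Freedman, Lov\'asz and Schrijver~\cite{FLS} from connection matrices to \emph{connection tensors}. The connection tensor of order $n$ records the values of a graph parameter on $n$ labeled graphs glued together. For $Z_H$ it has the form $\sum_\phi\alpha_\phi\,\hom_\phi^{\otimes n}$. Cai and Govorov show that tensors of high order force the algebra of labeled graphs to split, and they rebuild the target graph from the idempotents of that algebra. We use one such idempotent to pin vertices, and we split a different algebra, with a factorization of the target as the object to be rebuilt.

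The main obstacle is that their algebra allows arbitrary linear combinations of gadgets. A reduction can afford such a combination once, but not at every one of $n$ places. What it can afford everywhere is polynomial interpolation, which preserves \emph{multiplicative} relations among the values of a gadget. We therefore take logarithms. The logarithms of the available functions span a linear space, and this space is closed under a logarithmic version of the connection tensors, namely joint cumulants. Order two turns the binary functions into an algebra of operators. The higher orders supply operators of rank one, which split it into full matrix algebras. Each of these yields one factor of $H$, and on that factor every constraint can be expressed.

Section~\ref{sec:basic} fixes the basic notions. Section~\ref{sec:fact} defines factorizations, gives the algorithms, and states our main results, Theorems~\ref{thm:pw} and~\ref{thm:cw}. Section~\ref{sec:apps} computes the base for some familiar targets. The main proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:ext} has some further remarks. The Appendix contains a routine encoding and a fuller account of earlier work. Table~\ref{tab} collects the notation.

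\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$H=(\alpha,\beta)$, $V$, $q$, $\lambda$ & the target, its vertex set, its order, its weighted degrees\\
$D_s$, $D_{\bfs}$ & a side of a component, a product of sides\\
$\pi_i$, $\beta_i$, $c(H)$, $\rho(H)$ & a factorization, and the two bases\\
$\calP(\bfs)$, $L(\bfs)$ & positive simulable functions, the span of their logarithms\\
$\mu_u$, $\kappa_u$ & tilted measures, logarithmic connection tensors\\
$\calA=\bigoplus_i\calA^i$, $\calM$ & the space of features, the operator algebra on it\\
\hline
\end{tabular}
\caption{\label{tab}Notation.}
\end{table}

\section{Some Basic Concepts}\label{sec:basic}

We write $[n]=\{1,\dots,n\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$.

\subsection{Weighted graph homomorphisms}

A \emph{weighted graph} $H=(\alpha,\beta)$ on a set $V$ of size $q$ consists of positive rationals $\alpha(x)$ and a symmetric nonnegative rational matrix $\beta$. Its edges and loops are the pairs with $\beta(x,y)>0$. The target $H$ is fixed, and all implied constants may depend on it. The input $G$ may have parallel edges but has no loops. When $\beta$ is a $0$-$1$ matrix, parallel edges can be discarded. We put $A=\operatorname{diag}(\alpha)$ and
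\[
\lambda(x)=\sum_{y\in V}\alpha(y)\beta(x,y).
\]

Consider a connected component of $H$ that has an edge or a loop. If it is bipartite, its \emph{sides} $D_1,D_2$ are the two color classes, and we put $1'=2$ and $2'=1$. Otherwise it has a single side $D_1$, the whole component, and we put $1'=1$. In both cases the neighbors of $D_s$ lie in $D_{s'}$, and $\lambda>0$ on each side.

A \emph{$V$-labeled graph} has $q$ distinct vertices labeled by the elements of $V$. The product of two such graphs glues them along equal labels. For $\phi\colon V\to V$, let $\hom_\phi(G)$ be the sum (\ref{eqn:Z}) in which the vertex labeled $a$ is sent to $\phi(a)$ and carries no vertex weight. With $\alpha_\phi=\prod_a\alpha(\phi(a))$ we have
\begin{equation}\label{eqn:char}
\hom_\phi(G_1G_2)=\hom_\phi(G_1)\hom_\phi(G_2),\qquad Z_H(G)=\sum_\phi\alpha_\phi\hom_\phi(G).
\end{equation}
These identities extend to formal linear combinations of labeled graphs.

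\subsection{Widths and networks}

We assume familiarity with tree and path decompositions. The \emph{cutwidth} of an ordering of $V(G)$ is the largest number of edges crossing a gap between consecutive vertices. The decomposition or ordering is always part of the input. An algorithm has \emph{base} $\gamma$ if it takes time $\gamma^k n^{O(1)}$ on inputs of size $n$ and width $k$. A path decomposition of a formula means one of the graph that joins variables sharing a clause.

Our reductions are unconditional. To read them as lower bounds we use the counting form of the pathwidth hypothesis of Lampis~\cite{Lampis}:
\begin{quote}
(\#pw-SETH) No algorithm for \#3SAT parameterized by pathwidth has base less than $2$.
\end{quote}
This is implied by SETH~\cite{IP} and by its counting version. Indeed, splitting long clauses turns a CNF formula with $n$ variables into a 3-CNF formula of pathwidth $n+O(1)$ with the same number of solutions.

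A \emph{network} over $[c]$ is a sequence of nodes together with wires, each running from a node to a later node. Every node carries a function of the values in $[c]$ on its incoming and outgoing wires. The \emph{value} of the network is the sum, over all assignments to the wires, of the product of these functions. Its \emph{width} is the largest number of wires crossing a gap. The following lemma is proved in subsection~\ref{sec:encoding}.

\begin{lemma}\label{lem:encoding}
Let $c\ge2$ and $t\ge1$ be integers, and let $b=\lfloor t\log_2c\rfloor$. There is a polynomial-time algorithm that converts a 3-CNF formula with a path decomposition of width $k$ into a network over $[c]$ of width at most $(t/b)k+2t$, whose value is the number of satisfying assignments. The node functions come from a finite set of $0$-$1$ functions that depends only on $c$ and $t$.
\end{lemma}

\section{Factorizations}\label{sec:fact}

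\subsection{Basic definitions}

\begin{definition}\label{def:fact}
A \emph{factorization} of a component with an edge or loop consists of surjections $\pi_i\colon D_s\to C_{i,s}$, for each $i\in[r]$ and each side $s$, and nonnegative rational matrices $\beta_i$ indexed by $C_{i,1}\times C_{i,1'}$, with the following properties.
\begin{enumerate}
\item[(F1)] $\beta(x,y)=\lambda(x)\lambda(y)\prod_{i=1}^r\beta_i(\pi_ix,\pi_iy)$ for all $x\in D_1$ and $y\in D_{1'}$.
\item[(F2)] For each side $s$ and each integer $d\ge0$, the random variables $\pi_1x,\dots,\pi_rx$ are independent when $x\in D_s$ is drawn with probability proportional to $\alpha(x)\lambda(x)^d$.
\end{enumerate}
Its \emph{size} is $\max_{i,s}|C_{i,s}|$ and its \emph{rank} is $\max_i\rank\beta_i$. For a component, let $c$ be the least size and $\rho$ the least rank of a factorization. Let $c(H)$ and $\rho(H)$ be the maxima of these numbers over the components of $H$, or $1$ if $\beta=0$.
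\end{definition}

Taking $r=1$ and $\pi_1=\id$ shows that a factorization always exists. Condition (F2) is a finite set of identities between exponential sums in $d$. By the Vandermonde determinant it suffices to test them for boundedly many $d$, so $c(H)$ and $\rho(H)$ are computable. We write $\pi=(\pi_1,\dots,\pi_r)$. By (F2), $\pi$ maps $D_s$ onto $\prod_iC_{i,s}$.

\subsection{The optimal base}

\begin{theorem}\label{thm:alg}
For every weighted graph $H$, the function $Z_H$ can be computed with base $c(H)$ for treewidth, and with base $\rho(H)$ for cutwidth.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and has an edge. Then $Z_H(G)$ is a sum over the components of $H$. For a bipartite component we also sum over the at most two proper assignments of sides $s(v)$ to the vertices of $G$; otherwise all $s(v)=1$. Orient every edge from side $1$ to side $1'$, arbitrarily if $1'=1$.

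Take a factorization. By (F1), a vertex $v$ of degree $d$ receives the weight $\alpha\lambda^d$. By (F2), the total of this weight over the fiber $\pi^{-1}(a_1,\dots,a_r)$ has the form $\prod_iw_{v,i}(a_i)$, with rational functions $w_{v,i}$ that are easily computed. So the sum we need equals
\[
\prod_{i=1}^r\Big(\sum_{\psi}\ \prod_{v}w_{v,i}(\psi(v))\prod_{u\to v}\beta_i(\psi(u),\psi(v))\Big),
\]
where in the $i$th factor $\psi(v)$ ranges over $C_{i,s(v)}$. The usual dynamic program evaluates this factor with base $\max_s|C_{i,s}|$ for treewidth.

For cutwidth, write $\beta_i$ as a sum of $\rank\beta_i$ matrices of rank one, and let each edge choose one summand. Once these choices are fixed, the values $\psi(v)$ can be summed out separately. Sweep through the ordering, keeping a table indexed by the choices on the edges that cross the current gap. To pass $v$, consider each value of $\psi(v)$, sum out the edges that end at $v$ one at a time, and then open the edges that start at $v$ one at a time. Add up the results. No table has more than $(\rank\beta_i)^k$ entries.
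\end{proof}

Our main theorems say that these algorithms are optimal. In both of them $\gamma\ge1$.

\begin{theorem}\label{thm:pw}
Let $H$ be a weighted graph with $c(H)\ge2$. If $Z_H$ can be computed with base $\gamma$ for pathwidth, then for every $\varepsilon>0$, \#3SAT can be solved with base $\gamma^{1/\log_2c(H)}+\varepsilon$ for pathwidth. Hence, under \#pw-SETH, the optimal base of $Z_H$ is $c(H)$ for both pathwidth and treewidth.
\end{theorem}

\begin{theorem}\label{thm:cw}
Let $H$ be a weighted graph with $\rho(H)\ge2$. Suppose that any two proportional nonzero rows of $\beta$ are equal, as is the case for every $0$-$1$ matrix. If $Z_H$ can be computed with base $\gamma$ for cutwidth, then for every $\varepsilon>0$, \#3SAT can be solved with base $\gamma^{1/\log_2\rho(H)}+\varepsilon$ for pathwidth. Hence, under \#pw-SETH, the optimal base of $Z_H$ for cutwidth is $\rho(H)$.
\end{theorem}

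In the remaining cases $c(H)=1$ or $\rho(H)=1$, Theorem~\ref{thm:alg} gives a polynomial-time algorithm.

\section{Applications}\label{sec:apps}

\subsection{Unweighted graphs}

Let $H$ be a connected graph with an edge or loop. Two vertices are \emph{twins} if they have the same neighborhood. Let $\tilde H$ be obtained by merging each class of twins into one vertex, whose weight is the size of the class. A \emph{splitting} of $\tilde H$ identifies each side with a product $\prod_iC_{i,s}$ in such a way that the vertex weight is a product of functions of the coordinates, and the $0$-$1$ matrix between sides $1$ and $1'$ is a Kronecker product $\bigotimes_iB_i$ of $0$-$1$ matrices.

\begin{proposition}\label{prop:graphs}
The number $c(H)$ is the minimum of $\max_{i,s}|C_{i,s}|$ over all splittings of $\tilde H$, and $\rho(H)$ is the minimum of $\max_i\rank B_i$.
\end{proposition}

\begin{proof}
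In a splitting, $\lambda$ is a product of functions of the coordinates. Rescaling the rows and columns of each $B_i$ by these functions gives a factorization of $H$ with the same size and rank.

Conversely, take a factorization and let $B_i$ be the $0$-$1$ matrix with the same support as $\beta_i$. Then $\beta(x,y)=\prod_iB_i(\pi_ix,\pi_iy)$. Fix the coordinates other than $i$ at a nonzero entry and compare with (F1). This shows that $B_i$ is a rescaling of $\beta_i$, so the two have equal rank. No $B_i$ has a zero row or column. Thus $x,z\in D_1$ are twins exactly when $\pi_ix$ and $\pi_iz$ index equal rows of $B_i$ for every $i$, and likewise for $D_{1'}$ and columns. Merge equal rows and equal columns in each $B_i$. By (F2) with $d=0$ the result is a splitting of $\tilde H$.
\end{proof}

A connected nonbipartite graph, with loops allowed, has a unique prime factorization under the direct product~\cite{McKenzie}. If it has no twins, then $c(H)$ is therefore the largest order of a prime factor, and $\rho(H)$ is the largest rank of the adjacency matrix of a prime factor.

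\subsection{Colorings, products and cycles}

A matrix of rank one with at least two rows and two columns cannot have all entries equal and positive except for exactly one. Applied to a row of the adjacency matrix, arranged along a supposed splitting, this gives $c(K_q)=\rho(K_q)=q$ for $q\ge3$. It follows that $c(K_3\times K_3)=3$. If one vertex of $K_3\times K_3$ is duplicated, the same observation applies to the weights $(2,1,\dots,1)$. Now there is no nontrivial splitting, and the base is $9$.

A cycle of length other than $4$ has no twins. In a splitting of it, each $B_i$ has constant row sums and constant column sums, and each kind of sum multiplies to $2$. A connected $B_i$ without repeated rows or columns is $1\times1$ if its row sums or its column sums are $1$. So there is only one nontrivial factor. For odd $n\ge3$ we obtain $c(C_n)=\rho(C_n)=n$. For $n\ge3$ we obtain $c(C_{2n})=n$, while $\rho(C_{2n})$ is $n$ for odd $n$ and $n-1$ for even $n$. For instance, $C_8$ has base $4$ for treewidth and base $3$ for cutwidth.

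\subsection{The Ashkin--Teller model}

In this model~\cite{AT} we have $V=\bbZ_2^2$, $\alpha=1$ and $\beta(x,y)=w(x+y)$, where $w(0)=1$ and the other three values $a,b,e$ of $w$ are positive. If $e=ab$, $a=be$ or $b=ae$, the model is a product of two Ising models, so $c(H)\le2$. Otherwise no two rows are proportional. A factorization of size less than $4$ would then arrange $V$ in a $2\times2$ grid on which $w$ has rank one, and this gives one of the three equations. So the optimal base is $4$ everywhere off these three surfaces.

\section{Proof of Main Theorems}\label{sec:proof}

Fix $H$ and a component of $H$ with an edge or loop. For a tuple $\bfs=(s_1,\dots,s_n)$ of its sides, let $D_{\bfs}=D_{s_1}\times\dots\times D_{s_n}$. A function on $D_{\bfs}$ is regarded as a function on $V^n$ that vanishes elsewhere.

\subsection{Gadgets and tensor powers}

A \emph{gadget} $Q$ of arity $n$ is a $V$-labeled graph with $n$ further distinguished vertices, its \emph{terminals}. The remaining vertices form its \emph{interior}, and we require that every edge has an end in the interior. A gadget comes with a path decomposition of its interior, whose width we call the \emph{width} of $Q$. The \emph{signature} $F_Q(\bfx)$, for $\bfx\in V^n$, is the sum $\hom_{\id}(Q)$ in which the terminals are fixed at $\bfx$ and carry no vertex weights.

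\begin{definition}
A function $F\colon V^n\to\bbQ$ is \emph{simulable} if there are a constant $h$ and an algorithm that, given $m\ge1$, computes in time $m^{O(1)}$ rationals $c_j$ and gadgets $Q_j$ of width at most $h$ with
\begin{equation}\label{eqn:sim}
F^{\otimes m}=\sum_jc_j\,F_{Q_j}^{\otimes m}.
\end{equation}
\end{definition}

An \emph{instance} is a graph together with \emph{constraints}, each of which places a function on a tuple of distinct vertices. Its value is the sum (\ref{eqn:Z}) with one more factor for each constraint.

\begin{claim}\label{clm:replace}
Fix a finite set of simulable functions. Given an instance that uses these functions, one can express its value in polynomial time as a rational linear combination of values $Z_H(G')$. Each $G'$ is obtained by adding $q$ labeled vertices, replacing every constraint by a gadget of bounded width, and gluing one of finitely many fixed graphs onto the labeled vertices.
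\end{claim}

\begin{proof}
If $F$ is used $m$ times, the value is a linear function of $F^{\otimes m}$. Substituting (\ref{eqn:sim}) for each of the finitely many functions gives a linear combination of polynomially many values $\hom_{\id}(G)$.

Write $\psi\sim\id$ if $\hom_\psi=\hom_{\id}$ on all labeled graphs. For each other map $\psi\colon V\to V$, choose $G_\psi$ with $\hom_\psi(G_\psi)\ne\hom_{\id}(G_\psi)$. Let $U$ be the edgeless graph on the labeled vertices, and set
\[
e=\prod_{\psi\not\sim\id}\frac{G_\psi-\hom_\psi(G_\psi)\,U}{\hom_{\id}(G_\psi)-\hom_\psi(G_\psi)}.
\]
This represents one of the basic idempotents of the graph algebra in~\cite{FLS,CG}. By (\ref{eqn:char}) we have $\hom_\psi(e)=[\psi\sim\id]$. Therefore $Z_H(Ge)=\big(\sum_{\psi\sim\id}\alpha_\psi\big)\hom_{\id}(G)$, and the coefficient is positive.
\end{proof}

\begin{claim}\label{clm:closure}
Signatures of gadgets are simulable. Simulable functions are closed under
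\begin{enumerate}
\item permuting or identifying variables, adding dummy variables, and fixing a variable to an element of $V$;
\item the maps $F\mapsto\sum_y\alpha(y)F(\bfx,y)$ and $F\mapsto\sum_z\alpha(z)\beta(x,z)F(z,y)$;
\item pointwise products.
\end{enumerate}
Moreover, for fixed simulable $F_1,\dots,F_p$ of the same arity, a decomposition (\ref{eqn:sim}) of the $m$th tensor power of $F_1^{l_1}\cdots F_p^{l_p}$ can be computed in time polynomial in $m,l_1,\dots,l_p$, with a width bound that does not depend on these numbers.
\end{claim}

\begin{proof}
The operations in the first two items are linear, so they can be applied to each tensor factor in (\ref{eqn:sim}). Each is realized on gadgets. We permute, identify or add terminals, or identify a terminal with a labeled vertex. For the second item we move a terminal into the interior and, in the last case, attach a new terminal to it. The width grows by at most one.

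Gluing gadgets along their terminals and labeled vertices multiplies the signatures. The interiors stay disjoint, so the width does not grow. Multiplying decompositions entrywise therefore handles products. Finally, restricting a decomposition of $F^{\otimes lm}$ to a diagonal gives $(F^l)^{\otimes m}=\sum_jc_j(F_{Q_j}^l)^{\otimes m}$.
\end{proof}

The next claim is polynomial interpolation, stated for tensor powers.

\begin{claim}\label{clm:interp}
Let $F_1,\dots,F_p$ be simulable, positive on $D_{\bfs}$ and zero elsewhere. Let $F\colon D_{\bfs}\to\bbQ$. Suppose that, for every $m$, the product $\prod_{j\le m}F(\bfx_j)$ with $\bfx_1,\dots,\bfx_m\in D_{\bfs}$ is determined by the tuple $\theta=\big(\prod_{j\le m}F_a(\bfx_j)\big)_{a\in[p]}$. Then $F$ is simulable.
\end{claim}

\begin{proof}
The tuple $\theta$ depends only on the multiset of the $\bfx_j$, so it takes at most $(m+1)^{|D_{\bfs}|}$ values. By Lagrange interpolation we compute a polynomial $P$ in $p$ variables, of degree $m^{O(1)}$, such that $\theta_1P(\theta)=\prod_jF(\bfx_j)$ at all these values. With entrywise operations,
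\[
F^{\otimes m}=F_1^{\otimes m}\cdot P(F_1^{\otimes m},\dots,F_p^{\otimes m}).
\]
This also holds outside $D_{\bfs}^m$, where both sides vanish. The right side is a linear combination of polynomially many tensors $(F_1^{l_1}\cdots F_p^{l_p})^{\otimes m}$, and Claim~\ref{clm:closure} applies.
\end{proof}

A path of length $\ell\ge2$ has signature $\beta^{(\ell)}=\beta(A\beta)^{\ell-1}$. Fix an even $\ell$ so large that, for every side $D_s$ and every $a\in D_s$, the row $\beta^{(\ell)}(a,\cdot)$ is positive on $D_s$. This row is zero elsewhere. By Claim~\ref{clm:interp} the indicator function of $D_s$ is simulable. Hence the restriction of a simulable function to $D_{\bfs}$ is simulable.

\subsection{Logarithmic connection tensors}

Let $\calP(\bfs)$ be the set of simulable functions that are positive on $D_{\bfs}$ and zero elsewhere. It contains the positive rational constants, by Claim~\ref{clm:interp}. Define
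\[
R(\bfs)=\Big\{\nu\in\bbZ^{D_{\bfs}}:\prod_{\bfx}F(\bfx)^{\nu(\bfx)}=1\text{ for all }F\in\calP(\bfs)\Big\},\qquad L(\bfs)=R(\bfs)^\perp\subseteq\bbR^{D_{\bfs}}.
\]

\begin{claim}\label{clm:member}
A positive rational function $F$ on $D_{\bfs}$ belongs to $\calP(\bfs)$ if and only if $\log F\in L(\bfs)$. The logarithms of these functions are dense in $L(\bfs)$.
\end{claim}

\begin{proof}
One direction holds by definition. The relations $\nu$ satisfied by a single positive function are the integer points of a rational subspace. By counting dimensions, $R(\bfs)$ is therefore the set of common relations of finitely many $F_1,\dots,F_p\in\calP(\bfs)$. If $\log F\in L(\bfs)$, then $F$ satisfies all these relations, and Claim~\ref{clm:interp} shows that $F$ is simulable.

The space $L(\bfs)$ has a basis of integer vectors $e_j$. The functions $\prod_jt_j^{e_j}$, with positive rationals $t_j$, have logarithms dense in it.
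\end{proof}

For $u\in L(t)$, let $\mu_u$ be the probability distribution on $D_t$ proportional to $\alpha e^u$. We write $\mu^t$ for the case $u=0$. For $f_1,\dots,f_n\in L(\bfs,t)$ define
\begin{equation}\label{eqn:cumulant}
\kappa_u(f_1,\dots,f_n)(\bfx)=\frac{\partial^n}{\partial\varepsilon_1\cdots\partial\varepsilon_n}\Big|_{\varepsilon=0}\log\sum_{y\in D_t}\mu_u(y)\exp\Big(\sum_j\varepsilon_jf_j(\bfx,y)\Big).
\end{equation}
Without the logarithm, this would be $\sum_y\mu_u(y)\prod_jf_j(\bfx,y)$, which is the form of a connection tensor of order $n$ with one labeled vertex. With the logarithm, it is the joint cumulant of the $f_j(\bfx,\cdot)$. For $n=2$ it is their covariance.

\begin{claim}\label{clm:cumulant}
The spaces $L(\bfs)$ contain the constants. They are closed under permuting variables, identifying variables of the same side, adding dummy variables, and fixing a variable to an element of its side. Moreover, $\kappa_u(f_1,\dots,f_n)\in L(\bfs)$.
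\end{claim}

\begin{proof}
By Claim~\ref{clm:closure}, the listed operations, and also the map $f\mapsto\log\sum_y\alpha(y)e^{f(\bfx,y)}$, preserve logarithms of functions in the sets $\calP(\cdot)$. These operations are continuous, so by density they preserve the spaces $L(\cdot)$. Thus the expression differentiated in (\ref{eqn:cumulant}) is a smooth function of $\varepsilon$ with values in the linear space $L(\bfs)$. Its derivatives lie in the same space.
\end{proof}

\subsection{Splitting an operator algebra}

For $f\in L(s,t)$ let
\[
\hat f(x,y)=f(x,y)-\E_{y\sim\mu^t}f(x,y)-\E_{x\sim\mu^s}f(x,y)+\E_{x\sim\mu^s,\,y\sim\mu^t}f(x,y).
\]
The two partial averages are linear combinations of functions obtained by fixing a variable. So they lie in $L(s)$ and $L(t)$ respectively, and $\hat f\in L(s,t)$.

Let $\calA_s\subseteq L(s)$ be the span of all functions $\hat f(\cdot,y)$, where $f\in L(s,t)$, $y\in D_t$ and $t$ is any side. These \emph{features} have mean zero under $\mu^s$. Give $\calA_s$ the inner product $\langle g,h\rangle=\E_{\mu^s}[gh]$, and let $\calA=\bigoplus_s\calA_s$ be the orthogonal sum. We identify $g\otimes h\in\calA\otimes\calA$ both with the function $g(x)h(y)$ and with the operator $v\mapsto\langle h,v\rangle g$. Then $\hat f\in\calA_s\otimes\calA_t$. Put
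\[
\calM=\bigoplus_{s,t}\big(L(s,t)\cap(\calA_s\otimes\calA_t)\big).
\]

\begin{claim}\label{clm:algebra}
The space $\calM$ is closed under transposition and composition, and it contains the identity operator $I$ of $\calA$.
\end{claim}

\begin{proof}
Transposition permutes the variables. If $f$ lies in the summand $(s,t)$ and $g$ in the summand $(t,s_1)$, their composition is $\E_{y\sim\mu^t}[f(x,y)g(y,z)]$. Both factors have mean zero in $y$, so this is a covariance, and it lies in $L(s,s_1)$ by Claim~\ref{clm:cumulant}. All other compositions of summands vanish.

By the definition of $\calA$, the ranges of the operators in $\calM$ span $\calA$. So the sum of $ff^{\mathsf T}$ over a basis of $\calM$ is positive definite. The identity is a polynomial without constant term in this invertible operator.
\end{proof}

Order two gives no more than this. A priori, $\calM$ might have repeated blocks, or blocks of complex or quaternionic type. We exclude these by moving far along the generating function of the tensors of all orders.

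For $y\in D_s$ let $\Phi(y)=I(\cdot,y)\in\calA_s$, so that $\langle g,\Phi(y)\rangle=g(y)$ for $g\in\calA_s$. For $u\in L(s)$, let $\Sigma_u\in\calA_s\otimes\calA_s$ be the covariance operator of $\Phi(y)$ under $\mu_u$. As a function of $(x,z)$ it is $\kappa_u(I(x,\cdot),I(z,\cdot))$. Hence
\begin{equation}\label{eqn:cov}
\Sigma_u\in\calM,\qquad \langle g,\Sigma_uh\rangle=\operatorname{Cov}_{\mu_u}(g,h)\quad\text{for } g,h\in\calA_s.
\end{equation}

\begin{claim}\label{clm:rankone}
Each $\calA_s$ is spanned by nonzero vectors $d$ with $d\otimes d\in\calM$.
\end{claim}

\begin{proof}
Let $\Pi\subset\calA_s$ be the convex hull of $\Phi(D_s)$. If $\langle g,\cdot\rangle$ is constant on $\Pi$, then $g$ is a constant function of mean zero, so $g=0$. Thus the polytope $\Pi$ is full-dimensional, and the directions of its edges span $\calA_s$.

Take an edge with direction $d$, and choose $u\in\calA_s$ such that $\langle u,\cdot\rangle$ attains its maximum over $\Pi$ exactly on this edge. As $\tau\to\infty$, the distribution $\mu_{\tau u}$ converges to $\mu^s$ conditioned on the event that $\Phi(y)$ lies on the edge. Both endpoints have positive probability in the limit. So $\Sigma_{\tau u}$ converges to a positive multiple of $d\otimes d$. This limit lies in the finite-dimensional space $\calM$, by (\ref{eqn:cov}).
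\end{proof}

\begin{claim}\label{clm:split}
There is an orthogonal decomposition $\calA=\calA^1\oplus\dots\oplus\calA^r$ such that $\calM=\bigoplus_i\calA^i\otimes\calA^i$. Each $\calA^i$ is the sum of the spaces $\calA^i_s=\calA^i\cap\calA_s$.
\end{claim}

\begin{proof}
On the vectors of Claim~\ref{clm:rankone}, taken over all sides, write $d\approx e$ if $d\otimes e\in\calM$. By Claim~\ref{clm:algebra} this is an equivalence relation. Let the $\calA^i$ be the spans of its classes. Then $\calA^i\otimes\calA^i\subseteq\calM$. For $f\in\calM$ we have
\[
(d\otimes d)\,f\,(e\otimes e)=\langle d,fe\rangle\,d\otimes e,
\]
so $\langle d,fe\rangle=0$ unless $d\approx e$. Taking $f=I$ shows that the $\calA^i$ are orthogonal. Taking an arbitrary $f$ shows that $\calM$ contains nothing more.
\end{proof}

For $x\in D_s$, let $\pi_ix$ be the orthogonal projection of $\Phi(x)$ to $\calA^i_s$, and let $C_{i,s}=\pi_i(D_s)$. Thus $\pi_ix=\pi_iz$ exactly when every function in $\calA_s^i$ takes the same value at $x$ and $z$. If $\calA=0$, we take $r=1$ and $\calA^1=0$. Applying Claim~\ref{clm:split} to $\hat f$, we can write every $f\in L(s,t)$ as
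\begin{equation}\label{eqn:binary}
f(x,y)=\sum_{i=1}^rf_i(\pi_ix,\pi_iy)+u(x)+v(y),
\end{equation}
where $u\in L(s)$ and $v\in L(t)$ are the partial averages of $f$, up to additive constants.

\begin{claim}\label{clm:full}
For every $i$ and $\bfs$, the space $L(\bfs)$ contains all real functions of $(\pi_ix_1,\dots,\pi_ix_n)$.
\end{claim}

\begin{proof}
We may assume that there is a nonzero $a\in\calA^i_t$ for some side $t$. The function $\Psi(\tau)=\log\E_{\mu^t}e^{\tau a}$ has a bounded, nonconstant derivative. So $\Psi$ is not a polynomial, and for every $m\ge1$ there is a $\tau$ with $\Psi^{(m)}(\tau)\ne0$.

Let $g_j\in\calA^i_{s_j}$ for $j\in[m]$, with arbitrary sides $s_j$. The functions $f_j(\bfx,y)=g_j(x_j)a(y)$ belong to $L(s_1,\dots,s_m,t)$ by Claim~\ref{clm:split}. By Claim~\ref{clm:cumulant},
\[
\kappa_{\tau a}(f_1,\dots,f_m)=\Psi^{(m)}(\tau)\prod_{j=1}^mg_j(x_j)\in L(s_1,\dots,s_m).
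\]
Identifying variables and adding dummy ones, we see that $L(\bfs)$ contains every polynomial in the functions $g(x_j)$ with $g\in\calA^i_{s_j}$. These functions separate the finitely many values of $(\pi_ix_1,\dots,\pi_ix_n)$, so every function of these values is such a polynomial.
\end{proof}

\begin{claim}\label{clm:indep}
For every $u\in L(s)$, the random variables $\pi_1x,\dots,\pi_rx$ are independent when $x\sim\mu_u$.
\end{claim}

\begin{proof}
For $g_i\in\calA^i_s$ put $\Psi(g_1,\dots,g_r)=\log\E_{\mu_u}\exp(\sum_ig_i)$. Its second derivative in directions $h\in\calA^i_s$ and $h'\in\calA^j_s$ is $\langle h,\Sigma_{u+\sum_l g_l}h'\rangle$. For $i\ne j$ this vanishes, by (\ref{eqn:cov}) and Claim~\ref{clm:split}. So $\Psi$ is a sum of functions of the individual $g_i$. Since $g_i(x)=\langle g_i,\pi_ix\rangle$, the joint moment generating function of the vectors $\pi_ix$ is a product. Hence these vectors are independent.
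\end{proof}

\subsection{Constructing the factorization}

So far we have only looked at positive functions, whereas $\beta$ may have zeros. We now return to $\beta$.

\begin{theorem}\label{thm:structure}
The maps $\pi_1,\dots,\pi_r$ belong to a factorization of the component. For every $i$ and $\bfs$, every rational-valued function of $(\pi_ix_1,\dots,\pi_ix_n)$ on $D_{\bfs}$ is simulable.
\end{theorem}

\begin{proof}
By Claims~\ref{clm:full} and~\ref{clm:member}, the functions $2^{[(\pi_ix_1,\dots,\pi_ix_n)=\mathbf a]}$ lie in $\calP(\bfs)$ for all tuples $\mathbf a$. Their products along $\bfx_1,\dots,\bfx_m$ determine the multiset of the images of the $\bfx_j$ under $\pi_i$. So Claim~\ref{clm:interp} gives the second assertion, for functions with zeros and negative values as well.

The function $\lambda$ is the signature of a pendant edge, so its logarithm on $D_s$ lies in $L(s)$. Claim~\ref{clm:indep} with $u=d\log\lambda$ gives (F2).

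Next let $x,z\in D_s$ satisfy $\pi x=\pi z$. The restriction of $\beta^{(\ell)}$ to $D_s\times D_s$ lies in $\calP(s,s)$. By (\ref{eqn:binary}), the rows $x$ and $z$ of $\beta^{(\ell)}$ are proportional. Thus for some $\xi>0$ the row vector $w=e_x-\xi e_z$ satisfies $w(\beta A)^\ell=0$. The matrix $\beta A$ is similar to the symmetric matrix $A^{1/2}\beta A^{1/2}$, so it is diagonalizable, and $w\beta=0$. Hence $\beta(x,\cdot)=\xi\beta(z,\cdot)$, and necessarily $\xi=\lambda(x)/\lambda(z)$. It follows that there is a nonnegative rational matrix $\bar\beta$ with
\[
\beta(x,y)=\lambda(x)\lambda(y)\,\bar\beta(\pi x,\pi y)\qquad(x\in D_1,\ y\in D_{1'}).
\]

It remains to factor $\bar\beta$. For rational $\varepsilon>0$ put $P_\varepsilon(z,y)=\prod_i(\varepsilon+[\pi_iz=\pi_iy])$ on $D_{1'}\times D_{1'}$. This function is simulable. By Claim~\ref{clm:closure}, so is $\sum_z\alpha(z)\beta(x,z)P_\varepsilon(z,y)$, which is positive exactly on $D_1\times D_{1'}$. Dividing by $\lambda(x)$, we find that
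\[
G_\varepsilon(x,y)=\sum_{z\in D_{1'}}\alpha(z)\lambda(z)\,\bar\beta(\pi x,\pi z)\,P_\varepsilon(z,y)
\]
has its logarithm in $L(1,1')$. This function depends only on $(\pi x,\pi y)$. So when we apply (\ref{eqn:binary}) to $\log G_\varepsilon$, the term $u$ depends only on $\pi x$. Up to a constant, $e^u$ is then the ratio of the distributions of $\pi x$ under $\mu_u$ and under $\mu^1$. Both are product distributions by Claim~\ref{clm:indep}. The same holds for $v$. Therefore $G_\varepsilon$ is a product over $i$ of functions of $(\pi_ix,\pi_iy)$. In other words, it is a tensor of rank one with respect to these $r$ pairs of indices.

As $\varepsilon\to0$, it converges to $\bar\beta(\pi x,\pi y)\,\nu(\pi y)$, where $\nu(b)=\sum_{\pi z=b}\alpha(z)\lambda(z)$. The tensors of rank at most one form a closed set, and $\nu$ is a positive product function by (F2). So $\bar\beta$ is a Kronecker product $\bigotimes_i\beta_i$. Taking slices through a nonzero entry of $\bar\beta$, we may choose the $\beta_i$ rational and nonnegative. This is (F1).
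\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Apply Theorem~\ref{thm:structure} to a component that attains $c(H)$. By the definition of $c(H)$, some set $C_{i,s}$ has size $c\ge c(H)$. Identify it with $[c]$, and let $w(a)$ be the total $\alpha$-weight of the $x\in D_s$ with $\pi_ix=a$.

Fix $t$. Given a formula of pathwidth $k$, Lemma~\ref{lem:encoding} gives a network over $[c]$ of width $k'\le(t/b)k+2t$. Form an instance with one vertex for each wire and no edges. A node with function $R$ becomes the constraint
\[
R(\pi_ix_1,\dots,\pi_ix_n)\prod_{j\text{ outgoing}}w(\pi_ix_j)^{-1}\qquad\text{on }D_s^n.
\]
There are finitely many such functions, and they are simulable by Theorem~\ref{thm:structure}. Each wire leaves exactly one node, so the factors $w^{-1}$ cancel the vertex weights. Hence the instance and the network have the same value.

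Consider a graph $G'$ produced by Claim~\ref{clm:replace}. We build a path decomposition of $G'$. The first bag contains the fixed graph that was glued on. Then, for each node in order, we list the bags of the interior of its gadget. To each of these we add the $q$ labeled vertices and all wires that start at or before the node and end at or after it. If the interior is empty, we list one bag with just these vertices. The width is $k'+O(1)$, where the constant depends on $H$ and $t$.

So the formula is evaluated in time $\gamma^{(t/b)k}n^{O(1)}$. As $t\to\infty$, we have $t/b\to1/\log_2c\le1/\log_2c(H)$. This proves the first statement. If $\gamma<c(H)$, the resulting base is less than $2$ for small $\varepsilon$. Since a path decomposition is a tree decomposition, Theorem~\ref{thm:alg} gives the second statement.
\end{proof}

\subsection{From pathwidth to cutwidth}

For cutwidth, each wire has to become a single edge, and vertices of high degree have to be taken apart.

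We first simplify $H$. Delete its isolated vertices, and merge vertices with equal rows, adding their weights. This changes $Z_H$ only through the easily computed contribution of the isolated vertices of $G$. It does not decrease $\rho$, since factorizations pull back to the original graph. Under the hypothesis of Theorem~\ref{thm:cw}, we may therefore assume that the rows of $\beta$ are nonzero and pairwise linearly independent.

Let $J$ be the matrix with entries $J(x,y)=(\beta A\beta)(x,y)^q$. It is the signature of $q$ parallel paths of length two. A chain of $\ell$ such gadgets has signature $J_\ell=(JA)^\ell A^{-1}$.

\begin{claim}\label{clm:equality}
Given $m$, one can compute in time $m^{O(1)}$ rationals $c_1,\dots,c_N$ with $(A^{-1})^{\otimes m}=\sum_{\ell=1}^Nc_\ell J_\ell^{\otimes m}$.
\end{claim}

\begin{proof}
The tensor powers $\beta(x,\cdot)^{\otimes q}$, for $x\in V$, are linearly independent, as in~\cite[Lemma~7.5]{CG}. Indeed, given $x$, choose for each $z\ne x$ a linear form that vanishes on row $z$ but not on row $x$, and one more form that does not vanish on row $x$. Their tensor product vanishes on all of these powers except the one for $x$.

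The matrix $J$ is the Gram matrix of these tensors for a positive definite inner product. So $T=JA$ is diagonalizable with positive eigenvalues. Let $\chi$ be the characteristic polynomial of the action of $T$ on homogeneous polynomials of degree $m$ in $q$ variables. It can be computed in time $m^{O(1)}$, and its roots are the products of $m$ eigenvalues of $T$. Hence $\chi(T^{\otimes m})=0$ and $\chi(0)\ne0$. This expresses the identity as a combination of the matrices $(T^\ell)^{\otimes m}$ with $\ell\ge1$. Now multiply by $(A^{-1})^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Apply Theorem~\ref{thm:structure} to a component that attains $\rho(H)$, and choose $i$ with $\rho=\rank\beta_i\ge\rho(H)$. No two rows of $\beta$ are proportional, so by (F1) the map $\pi$ is a bijection from each side to the corresponding product.

Choose a nonsingular $\rho\times\rho$ submatrix of $\beta_i$, and a nonzero entry of each other $\beta_j$. These choices determine sets $X\subseteq D_1$ and $Y\subseteq D_{1'}$ of size $\rho$, on each of which the coordinates $\pi_j$ with $j\ne i$ are constant. By (F1), the submatrix $B$ of $\beta$ on $X\times Y$ is nonsingular. Every rational function supported on a product of copies of $X$ and $Y$ is a product of one function of the coordinates $\pi_i$ and indicator functions of the coordinates $\pi_j$. So it is simulable.

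Identify $X$ with $[\rho]$, and take a network over $[\rho]$ of width $k'\le(t/b)k+2t$ from Lemma~\ref{lem:encoding}. Replace each wire by an edge with two new endpoints, one belonging to the node it leaves and one to the node it enters. We call these the \emph{wire edges}. A node with function $R(\mathbf a,\bfx)$, where $\mathbf a$ is incoming and $\bfx$ is outgoing, becomes the constraint
\[
\prod_j\alpha(y_j)^{-1}\prod_l\alpha(x_l)^{-1}\sum_{\mathbf a}\Big(\prod_jB^{-1}(y_j,a_j)\Big)R(\mathbf a,\bfx),\qquad y_j\in Y,\ x_l\in X.
\]
Since $\sum_yB(x,y)B^{-1}(y,a)=[x=a]$, this instance has the same value as the network.

Let $G'$ be a graph produced from it by Claim~\ref{clm:replace}, and let $G''$ be $G'$ without the wire edges. Then $G''$ has a path decomposition with bags of bounded size. It consists of a first bag for the fixed graph, followed by one segment for each node in order. Each bag of a segment holds the labeled vertices, the endpoints belonging to that node, and a bag of the interior of its gadget. By repeating bags, we may assign every edge of $G''$ to a bag of its own.

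Replace each vertex by one copy for each bag containing it, and join consecutive copies by a \emph{link} of weight $A^{-1}(x,y)=[x=y]/\alpha(x)$. Draw each edge of $G''$ between the copies in its own bag. Attach each wire edge to arbitrary copies of its ends. The value is unchanged. Order the copies bag by bag. Any gap is then crossed by $O(1)$ links, at most one edge of $G''$, and at most $k'+O(1)$ wire edges.

Finally, by Claim~\ref{clm:equality}, it suffices to evaluate polynomially many graphs in which all links are replaced by chains of a common length $\ell$. List the inner vertices of each chain in their natural order, directly after the first end of the link. A chain then contributes $q$ edges to each gap between its ends, and none to other gaps. So these graphs have cutwidth at most $k'+O(1)$. We conclude as in the proof of Theorem~\ref{thm:pw}.
\end{proof}

\section{Extensions}\label{sec:ext}

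The proofs give slightly more than was stated.
\begin{itemize}
\item The graphs queried in the proof of Theorem~\ref{thm:cw} are simple and have maximum degree at most $2q+2$. So that theorem holds even when the algorithm is only required to work on such graphs.
\item The field $\bbQ$ may be replaced throughout by any fixed real number field. We used only exact arithmetic in polynomial time and the density of the positive elements in $\bbR_{>0}$.
\item The reduction in Theorem~\ref{thm:pw} runs in polynomial time. It therefore gives another proof of the known fact~\cite{DG,BG} that $Z_H$ is \#P-hard when $c(H)\ge2$.
\end{itemize}

Two questions remain. We do not know whether the hypothesis on proportional rows can be removed from Theorem~\ref{thm:cw}. We also leave open the case of negative and complex weights. Our proof uses positivity to take logarithms and to form the polytope in Claim~\ref{clm:rankone}, and the additional tractable cases in~\cite{CCL} show that the answer must change there.

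\section{Appendix}

\subsection{Encoding formulas as networks}\label{sec:encoding}

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
We use $k+1$ one-bit registers. Go through the bags in order. When a variable first appears, give it a register that is not held by another variable of the current bag. Check each clause once, at a bag that contains its variables, after all variables of that bag have received their registers.

Divide the registers into $g=\lceil(k+1)/b\rceil$ groups of $b$, padding the last group if necessary. Since $2^b\le c^t$, we can fix an injective code $\{0,1\}^b\to[c]^t$. The state of each group is carried by $t$ wires, and there are four kinds of nodes.
\begin{itemize}
\item An initial node for each group forces its outgoing wires to hold the code of the zero vector.
\item When a variable receives a register, a node takes in the wires of that group and sends out $t$ new wires. It requires both tuples to be code words, which agree in all other registers of the group.
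\item A clause node takes in the wires of the at most three groups involved and copies them to new wires. It requires that they hold code words and that the clause is satisfied.
\item A final node for each group absorbs its wires and has the constant function $1$.
\end{itemize}
The assignments of weight $1$ correspond bijectively to the satisfying assignments of the formula. All other assignments have weight $0$. Only finitely many node functions occur. Every gap is crossed by at most $tg$ wires, and $tg\le(t/b)k+2t$ because $b\ge t$.
\end{proof}

\subsection{Earlier work and related models}

The closest earlier result is that of Focke, Marx and Rz\k{a}\.zewski~\cite{FMR}. For a connected unweighted $H$, the optimal base for counting list homomorphisms is the largest number of distinct neighborhoods on one side. This is the size of the trivial splitting in Proposition~\ref{prop:graphs}. Lists give their reductions every unary constraint, and this destroys any product structure. Their lower bound therefore does not apply to (\ref{eqn:Z}), and for products such as $K_3\times K_3$ it is false there. The decision problem of~\cite{OR} is also different. It depends only on the core of $H$ and is trivial when $H$ is bipartite or has a loop. We make no claim about the two conjectures used there.

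Tight bounds were known for particular targets, including colorings~\cite{LMS} and the Potts model, as part of the classification of the Tutte polynomial by Mannens and Nederlof~\cite{MN}. For cutwidth, Groenland, Mannens, Nederlof and Szil\'agyi~\cite{GMNS} determined the base for counting colorings. The rank-based sweep in Theorem~\ref{thm:alg} follows their approach. The decision problem for general targets parameterized by cutwidth is studied in~\cite{GMNPR}.

Several of our tools are standard. Interpolation in counting reductions goes back to Valiant~\cite{Valiant}. Simulating equality by parallel paths and chains is due to Dyer and Greenhill~\cite{DG}. Pinning lemmas such as the second half of Claim~\ref{clm:replace} are well known; see~\cite{DGJ}. The grouping of variables in Lemma~\ref{lem:encoding} follows~\cite{LMS,Lampis}, and the use of an inverse matrix to cancel a wire follows~\cite{CLN}. Classes of functions closed under gadgets and limits are studied in~\cite{BDGJM}. Entrywise logarithms of matrices also appear in recent work of Cai and Tang on planar graph homomorphisms~\cite{CT}. What is new here is the structure theorem, Theorem~\ref{thm:structure}, with its proof through the tensors (\ref{eqn:cumulant}), and the two classifications that follow from it.

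\end{document}
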